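# Subtrees of locally tree-like graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie, Wagner and Wang proved that the subtree entropy converges along Benjamini–Schramm convergent sequences of finite trees, and that the subtree density converges if long paths are excluded. We extend both theorems to all connected locally tree-like graphs of bounded average degree, and the first also to hyperfinite graphs. We prove exponential concentration for the order of a random subtree, and determine the possible limits of the density when long paths are present. For example, a connected cubic graph of large girth has $(32/5+o(1))^{n/2}$ subtrees, almost all of order $(9/10+o(1))n$.

## 1. Results

A *subtree* of a finite simple graph $G$ is a nonempty subgraph that is a tree, not necessarily induced or spanning. Write $n=|G|$ and
$$Z(G,y)=\sum_T y^{\,n-|T|},\qquad N(G)=Z(G,1),\qquad D(G)=\mathbb E|\mathbf T|/n,$$
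where the sum is over subtrees and $\mathbf T$ is a uniformly random subtree.

A sequence of finite connected graphs is *admissible* if $n\to\infty$, the average degrees are bounded, and it has a Benjamini–Schramm limit $\sigma$. We suppress the sequence index. The sequence is:

- *locally tree-like* if $\sigma$ is supported on trees;
- *hyperfinite* if, for every $\varepsilon>0$, each graph can be split into components of order $O_\varepsilon(1)$ by deleting at most $\varepsilon n$ vertices.

Let $\alpha$ be the mass that $\sigma$ gives to the two-way infinite path $\mathbb Z$.

### Previous results

Cambie, Wagner and Wang [2] proved two theorems for admissible sequences of **finite trees**. First, $n^{-1}\log N(G)$ converges to a function of $\sigma$. Second, so does $D(G)$ if $\alpha=0$. They also showed that for $\alpha=1$ every value in $[1/3,1]$ occurs as a limit of $D$.

For the number $\tau(G)$ of **spanning** trees, Lyons [4] proved that $n^{-1}\log\tau(G)$ converges to a constant $\mathbf h(\sigma)$ along every admissible sequence. For the $d$-regular tree,
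$$e^{\mathbf h}=(d-1)^{d-1}/(d(d-2))^{d/2-1}$$
(McKay [5], Lyons [4]). Subtrees of dense graphs are treated by Wagner and Wang [8]. I know of no earlier analogue of [2] for sparse graphs with cycles.

### New results

**Theorem 1.** Along an admissible sequence that is locally tree-like or hyperfinite, $n^{-1}\log Z(G,y)$ converges for every $0<y\le1$. The limit depends only on $\sigma$ and $y$.

**Theorem 2.** Let $\sigma$ be the limit of an admissible locally tree-like sequence. There is a number $\beta=\beta(\sigma)$ with the following properties.

(a) Along any admissible sequence with limit $\sigma$, for every $\delta>0$ there is $c>0$ such that, for large $n$,
$$\Pr\big(\beta-\delta\le |\mathbf T|/n\le\beta+\alpha+\delta\big)\ge1-e^{-cn}.$$

(b) If $\alpha<1$, the set of limit points of $D(G)$, over all admissible sequences with limit $\sigma$, is exactly $[\beta+\alpha/2,\ \beta+\alpha]$. If $\sigma$ is a limit of finite trees, all these values are attained by trees.

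Together with the examples in [2] for $\alpha=1$, this shows that $\sigma$ determines the limiting density **if and only if** $\alpha=0$. Theorem 2 strengthens [2] even for trees.

**Theorem 3.** Suppose an admissible sequence converges to the $d$-regular tree, $d\ge3$. Put $\lambda=\left(\frac{d-2}{d-1}\right)^{d-1}$. Then
$$N(G)^{1/n}\to\frac{(d-1)^{d-1}}{\big(d(d-2)-2\lambda\big)^{d/2-1}},\qquad D(G)\to1-\frac{(d-2)\lambda}{d(d-2)-2\lambda}.$$

The locally tree-like case covers random regular graphs and the giant component of $G(n,c/n)$ for $c>1$, with convergence in probability. The hyperfinite case covers planar graphs and all proper minor-closed classes. I do not settle sequences that are neither locally tree-like nor hyperfinite.

The range of $y$ in Theorem 1 is optimal, even for trees. Given $x=1/y<1$, choose $k,M$ with $w:=x(1+x)^k>1$ and $x^Mw<1$. Take two caterpillars with $m$ spine vertices and $k$ leaves per spine vertex, and a path on $Mm$ vertices, and join them end to end. Then $\sum_Tx^{|T|}$ is $w^{m+o(m)}$ if the path is in the middle, and $w^{2m+o(m)}$ if it is last. The two sequences have the same local limit.

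### Method

The product formula used in [2] is unavailable when there are cycles. We replace subtrees by a model with local constraints, using parent pointers as in the cavity treatment of Steiner trees by Bayati et al. [1]. Integrating local marginals to obtain a free energy is standard; see, for example, Salez [7]. The main new step is Lemma 5, a contraction estimate that is uniform over all degrees and all path lengths.

We use one standard fact about convergent sequences.

**(F)** For fixed $r$, the $r$-neighbourhood of a set of at most $\delta n$ vertices has at most $o_\delta(1)n$ vertices as $\delta\to0$.

Indeed, that neighbourhood contains at most $M\delta n$ vertices whose $2r$-ball has at most $M$ vertices, and ball sizes are tight.

## 2. Forests, and the hyperfinite case

Fix $0<y\le1$. For $0<\xi\le1$ put
$$\Psi_\xi(G)=\sum_F\xi^{k(F)}y^{\,n-|F|}.$$
The sum is over all subforests, not necessarily spanning and possibly empty, and $k(F)$ is the number of components.

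**Lemma 4.** If $G$ is connected, then $\xi Z(G,y)\le\Psi_\xi(G)\le3(1+2\sqrt\xi)^nZ(G,y)$.

*Proof.* The first inequality is clear. Given $F$ with $k\ge1$ components, choose a minimal subtree $T\supseteq F$ and contract the components of $F$ in $T$. All other vertices have degree at least 2, so the contracted vertices have degree sum at most $2k-2$.

Hence the set $E'$ of edges of $T$ that meet $F$ but are not in $F$ has size $j\le2k-2$. The forest $F$ is a union of some of the $j+1$ components of $T-E'$, and its weight is at most $\xi^{j/2}y^{n-|T|}$. Nonempty forests therefore contribute at most $Z(G,y)\sum_j\binom nj2^{j+1}\xi^{j/2}$. The empty forest contributes $y^n\le Z(G,y)$. ∎

**Proof of Theorem 1 for hyperfinite sequences.** We use the theorem of Newman and Sohler [6]; see also [3, Theorem 5]. It states that, given a hyperfinite family of bounded degree and $\delta>0$, two $n$-vertex members with sufficiently close neighbourhood statistics can be made isomorphic by changing at most $\delta n$ edges.

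Obtain $H$ from $G$ by deleting all edges at vertices of degree greater than $\Delta$. Let $W$ be the set of endpoints of deleted edges. By local convergence, $\limsup|W|/n\to0$ as $\Delta\to\infty$. Every forest has an orientation with out-degrees at most 1, so
$$\Psi_\xi(H)\le\Psi_\xi(G)\le\Psi_\xi(H)\prod_{v\in W}(1+\deg(v)/\xi).$$
For fixed $\xi$, the product is $e^{o_\Delta(1)n}$, by AM–GM and the bound on the average degree.

The graphs $H$ form a convergent hyperfinite sequence of bounded degree. The parameter $\log\Psi_\xi$ is additive over disjoint unions, and changing one edge changes it by at most $\log(1+1/\xi)$. For two members $H,H'$, apply the Newman–Sohler theorem to $|H'|$ copies of $H$ and $|H|$ copies of $H'$. This shows that $n^{-1}\log\Psi_\xi(H)$ is Cauchy.

Now let $\Delta\to\infty$, and then $\xi\to0$ using Lemma 4. Interleaving two sequences shows that the limit depends only on $\sigma$ and $y$. ∎

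## 3. A contraction on trees

### The pointer model

Consider a graph with a set of *anchors* and weights $y_v\ge0$ on the other vertices. In a *configuration*, each non-anchor is either *dead* or points to a neighbour that is not dead. No two vertices point to each other. Anchors are never dead and do not point. The weight of a configuration is $\prod_{v\text{ dead}}y_v$.

In this section the graph is a finite rooted tree whose anchors are childless. Let $\mathcal T_v$ consist of $v$ and its descendants. Let $a_v,b_v,c_v$ be the total weights on $\mathcal T_v$ when, respectively:

- $v$ is dead;
- $v$ is an anchor or points to a child;
- $v$ points to its parent (an imaginary parent, for the root).

Put $z_v=a_v+b_v+c_v$ and $p_v=(a_v+b_v)/z_v$. An anchor has $(a,b,c)=(0,1,0)$. For any other vertex, with $i$ ranging over its children,
$$a_v=y_v\prod_i(a_i+b_i),\qquad c_v=\prod_iz_i,\qquad b_v=c_v\sum_i b_i/z_i.$$

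Call $v$ *grounded* if $\mathcal T_v$ contains an anchor, and *barren* otherwise. Then $b_v>0$ exactly when $v$ is grounded. For grounded $v$ define
$$s_v=a_v/b_v,\quad r_v=c_v/b_v,\quad U_v=1+s_v,\quad R_v=U_v+r_v,\quad g_v=1/R_v.$$
Thus $p_v=U_v/R_v$. A grounded root $o$ is dead with probability $s_o/(1+s_o)$.

For a grounded non-anchor $v$, put $\hat y_v=y_v\prod_{i\text{ barren}}p_i$. Then, with $i$ ranging over its grounded children,
$$r_v=\frac1\Gamma,\qquad s_v=\hat y_v\frac P\Gamma,\qquad\text{where }\ \Gamma=\sum_ig_i,\quad P=\prod_ip_i.\tag{1}$$

A *node* is an anchor or a vertex with at least two grounded children. Let $v$ be a non-anchor node and $i$ a grounded child. Let $w$ be the first node at or below $i$, and call the path $w=x_0,x_1,\dots,x_k=i$ a *chain*.

For $0\le j\le l\le k$ put $Y_{jl}=\hat y_{x_{j+1}}\cdots\hat y_{x_l}$, with $Y_{jj}=1$, and let $\rho=\sum_{j\le l}Y_{jl}\ge1$. By (1),
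$$U_{x_j}=1+\hat y_{x_j}U_{x_{j-1}},\qquad R_{x_j}=R_{x_{j-1}}+U_{x_j}.$$
So at the top of the chain,
$$U=\sum_jY_{jk}+Y_{0k}s_w,\qquad R=r_w+\sum_jU_{x_j}=r_w+\rho+s_w\sum_lY_{0l}.\tag{2}$$

Equations (1) and (2) express $(s_v,r_v)$ as a function of the *inputs* $(s_w,r_w)$, one for each chain below $v$.

Set $\Lambda=1.001$ and $\kappa=2.015$. Call the tree *tame* if $\hat y_v\le\Lambda$ at all non-anchor nodes and $Y_{jl}\le\Lambda$ on all chains. This holds whenever all $y_v\le1$.

### The contraction estimate

**Lemma 5.** Let $v$ be a node of a tame tree, with $m\ge2$ grounded children. Give it arbitrary inputs with $0\le s_w\le1.01$ and $r_w\ge0$.

(i) We have $p_i^2\le\kappa g_i$ and $P/\Gamma\le\kappa/m$. In particular, $s_v\le1.01$.

(ii) Suppose the inputs vary with derivatives satisfying $|\dot s_w|\le0.995M$ and $|\dot r_w|\le Mr_w$. Then
$$|\dot s_v|\le0.99M,\qquad|\dot R_i|\le M(R_i-0.005\rho_i).$$

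*Proof.* Fix one chain. A sequence with $X_j=1+\hat y_{x_j}X_{j-1}$ satisfies $X_j^2=2X_j-1+\hat y_{x_j}^2X_{j-1}^2$. If $0\le X_0\le2.01$, iterating and using $2.01\Lambda^2\le\kappa$ gives
$$X_k^2\le\kappa\sum_{j\le k}X_j,\qquad\text{and, if }k\ge1,\quad(X_k-1)^2\le\kappa\sum_{j<k}X_j.\tag{3}$$
Taking $X_j=U_{x_j}$ gives $U^2\le\kappa R$, that is, $p^2\le\kappa g$. By AM–GM,
$$\kappa\Gamma\ge\sum_i p_i^2\ge mP^{2/m}\ge mP.$$
Since $\Lambda\kappa/2<1.01$, this proves (i).

For (ii), scale so that $M=1$. The bound on $\dot R$ follows from (2), because $\sum_lY_{0l}\le\rho$. Also $|\dot U|\le0.995\Lambda\le1$.

*One chain.* At its top, $r=R-U=r_w+\sum_{j<k}U_{x_j}$. Hence
$$|\dot r|\le\mu:=r_w+\sum_{j<k}Y_{0j}\le r.$$
Put $Q=R-\mu=U+\sum_{j<k}X_j$, where now $X_j=U_{x_j}-Y_{0j}$. This sequence satisfies the same recursion, with $X_0=s_w$. If $U>\kappa$, then $k\ge1$ and $X_k-1\ge U-\kappa$. So (3) gives
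$$Q\ge U+\frac{(U-\kappa)^2}\kappa\ge\frac{3U^2}{4\kappa}.$$
If $U\le\kappa$, the bound $Q\ge3U^2/(4\kappa)$ follows from $Q\ge U$.

Write $q=1-p$, so that $\sqrt{gq}=\sqrt r/R$. Since $\dot p=(r\dot U-U\dot r)/R^2$ and $U\ge1$,
$$|\dot p|\le\sqrt{gq}\left(\frac{\sqrt r}{U+r}+\frac{U\sqrt\mu}{\mu+Q}\right)\le\sqrt{gq}\left(\frac12+\sqrt{\frac\kappa3}\right)\le1.32\sqrt{gq}.\tag{4}$$

*Combining the chains.* Let $i,j$ now index grounded children, and put $P_j=P/p_j$ and $P_{ij}=P/(p_ip_j)$. Differentiating, with $g_j=p_j/U_j$, gives
$$\dot s_v=\frac{\hat y_v}{\Gamma^2}\Big(\sum_jP_jg_j^2\dot U_j+\sum_{i\ne j}P_{ij}\,g_jp_j\,\dot p_i\Big),$$
where the second sum is over ordered pairs. By (i), (4) and AM–GM,
$$g_jp_j|\dot p_i|\le1.32\sqrt\kappa\,\sqrt{(g_j^2q_i)(g_ig_j)}\le0.94\,(g_j^2q_i+g_ig_j).$$
Moreover $\sum_{i\ne j}P_{ij}q_i\le1-P_j$ for each $j$: among independent trials, exactly one success is no more likely than at least one. Therefore
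$$|\dot s_v|\le\Lambda\Big(0.94+0.06\sum_j\frac{g_j^2P_j}{\Gamma^2}\Big).$$
For any $i\ne j$ we have $P_j\le p_i\le\sqrt{\kappa g_i}$. As $g_j\le1$, this gives
$$g_jP_j/\Gamma\le\sqrt{\kappa g_ig_j}/\Gamma\le\sqrt\kappa/2<0.71.$$
Thus $|\dot s_v|\le1.001\,(0.94+0.06\cdot0.71)<0.99$. ∎

By induction, $s\le1.01$ at every node of a tame tree.

### Small perturbations of the weights

For concentration we also need weights slightly above 1. The slack in Lemma 5 permits this away from long paths. Below, $C$ denotes absolute constants.

**Lemma 6.** Let $K\ge1$. Let $B$ be a vertex set with at most $K$ vertices on any path of vertices that each have exactly one child. Let $y_v=e^t$ on $B$ and $y_v=1$ elsewhere, except that some childless vertices may have weight 0. If $|t|\le1/(2000K)$, then:

- the tree is tame;
- $|\partial_ts_v|\le CK$ at every node $v$;
- $|B\cap\mathcal T_u|\,|\partial_tp_u|\le CK^2$ at every barren vertex $u$.

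*Proof.* Suppose $u$ is barren and $\mathcal T_u$ has $h$ childless vertices. It has fewer than $2h$ vertices whose number of children is not 1. Its other vertices form fewer than $2h$ paths. So $|B\cap\mathcal T_u|\le4Kh$.

Either $p_u$ is identically 0, or $1/p_u=\sum_Se^{-t|S\cap B|}$, where $S$ is empty or a subtree of $\mathcal T_u$ containing $u$. This sum has at least $2^h$ terms. Hence
$$p_u\le0.51^h,\qquad|\partial_tp_u|\le4Kh\,p_u,$$
which proves the third claim.

On a chain, let $J_j$ count the childless vertices in barren branches attached to $x_1,\dots,x_j$. Put $h=J_l-J_j$. At most $h$ of $x_{j+1},\dots,x_l$ have barren children, so at most $h+(h+1)K$ of them lie in $B$. Thus $|\partial_tY_{jl}|\le K(6h+1)Y_{jl}$. At $t=0$ we have $Y_{jl}\le2^{-h}$, with equality if $h=0$. It follows that
$$Y_{jl}\le\Lambda\,0.51^h,\qquad|\partial_tY_{jl}|\le CK\,0.6^h,\qquad Y_{jl}\ge1/\Lambda\ \text{ if }h=0.$$
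In the same way, $\hat y_v\le\Lambda$ and $|\partial_t\hat y_v|\le CK$ at nodes. So the tree is tame.

Let $n_a$ be the number of indices $j$ with $J_j=a$. Then $\rho\ge\sum_an_a^2/(2\Lambda)$. Consequently
$$\sum_{j\le l}|\partial_tY_{jl}|\le CK\sum_{a,a'}n_an_{a'}0.6^{|a-a'|}\le CK\rho,\qquad\sum_j|\partial_tY_{jk}|\le CK\max_an_a\le CK\sqrt\rho.$$

First hold the inputs of a node $v$ fixed. By (2), $|\partial_tR_i|\le CK\rho_i$ and $|\partial_tU_i|\le CK\sqrt{R_i}$. Differentiating (1) gives
$$|\partial_ts_v|\le CK\Big(\frac{mP}\Gamma+\sum_i\frac{P_i\sqrt{g_i}}\Gamma\Big).$$
The bracket is at most $\kappa+\sqrt\kappa$. This uses Lemma 5(i) and $P_i\sqrt{g_i}\le\sqrt{\kappa g_ig_{i+1}}$, with indices taken cyclically. So, with inputs fixed, $|\partial_ts_v|\le C_0K$ and $|\partial_tR_i|\le C_0K\rho_i$ for an absolute constant $C_0$.

Put $M=200C_0K$. We show by induction that the total derivatives satisfy $|\dot s|\le0.995M$ and $|\dot r|\le Mr$ at every node. They vanish at anchors. At another node, Lemma 5(ii) and the chain rule give $|\dot s_v|\le0.99M+C_0K=0.995M$ and $|\dot R_i|\le MR_i$. The latter implies $|\dot r_v|\le Mr_v$ by (1). ∎

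## 4. From graphs to trees

Fix an admissible locally tree-like sequence and $0<\varepsilon<1/2$. For adjacent $u,v$, a *forward walk* of $(u,v)$ is a non-backtracking walk from $v$ whose first step, if any, is not to $u$.

**Lemma 7.** There are constants $\Delta,L$, numbers $\gamma_n\to\infty$ and sets $A\subseteq V(G)$ with the following properties for large $n$.

1. We have $0<|A|\le\varepsilon n$. Vertices outside $A$ have degree at most $\Delta$ and lie on no cycle of length at most $\gamma_n$.
2. For all adjacent $u,v$, either some forward walk of length at most $L$ meets $A$, or all forward walks have length less than $L$.
3. The marked graphs $(G,A)$ converge locally to a limit depending only on $\sigma$ and $\varepsilon$.

*Proof.* Choose $\Delta$ with $\sigma(\deg>\Delta)\le\varepsilon/4$, and $L$ with $\Delta(1-\varepsilon/4)^L\le\varepsilon/4$. Let $\gamma_n\to\infty$ so slowly that all but $o(n)$ vertices have an acyclic $2\gamma_n$-ball.

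Let $A_0$ contain all vertices of degree above $\Delta$, all vertices on cycles of length at most $\gamma_n$, and each other vertex independently with probability $\varepsilon/4$. Form $A$ by adding every $v$ for which property 2 fails for $A_0$ at some pair $(u,v)$.

Such a failure requires $\deg v\le\Delta$ and the existence of a forward walk of length $L$. Fix one such walk. It must avoid $A_0$, and in particular be a path. So $v$ is added with probability at most $\Delta(1-\varepsilon/4)^L\le\varepsilon/4$.

Near all but $o(n)$ vertices, membership in $A$ is given by a fixed local rule using independent labels. By (F), two random vertices are far apart with high probability. Chebyshev's inequality then shows that the frequency of each marked ball converges in probability, to a value depending only on $\sigma$ and $\varepsilon$. The limiting density of $A$ lies in $[\varepsilon/4,3\varepsilon/4]$. A diagonal choice of realisations finishes the proof. ∎

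Use $A$ as the set of anchors. Let $B_K$ be the set of vertices within distance $K$ of a vertex of degree other than 2. Then $1-|B_K|/n$ tends to a limit $\alpha_K$, and $\alpha_K\downarrow\alpha$. A path of degree-2 vertices contains at most $2K$ vertices of $B_K$.

Put weight $e^t$ on a set $X$ and weight 1 elsewhere, in one of two regimes:

- **(I)** $X=V(G)$ and $t\le0$;
- **(II)** $X=B_K$ and $|t|\le1/(4000K)$.

Let $Z(t)=\sum_Te^{t|X\setminus T|}$, summed over subtrees. Let $\hat Z(t)$ be the total weight of pointer configurations on $(G,A)$.

**Lemma 8.** There is a function $\theta(\varepsilon)$, tending to 0 with $\varepsilon$, such that for large $n$:

- $Z(t)\le e^{\theta n}\hat Z(t)$ in both regimes;
- $\hat Z(t)\le e^{\theta n}Z(t)$ in regime (I), and hence at $t=0$ in regime (II).

*Proof.* Every vertex is within distance $L+1$ of $A$, by property 2 applied to the first edge of a shortest path to $A$. If a subtree misses $A$, extend it by a shortest path to $A$. This map is at most $2n$-to-one, since the original is either the new tree or one side of one of its edges.

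Orient the resulting tree towards one of its anchors and erase the pointers of all anchors. This gives a configuration. The tree is recovered by specifying, for each anchor, that it is absent, is the root, or points to a given neighbour. The weight drops by a factor of at most $e^{|A|+L+1}$. Thus
$$Z(t)\le2n\,e^{|A|+L+1}\prod_{v\in A}(\deg v+2)\;\hat Z(t).$$
If $\bar d$ bounds the average degree, the product is at most $(2+\bar d/\varepsilon)^{\varepsilon n}$. This proves the first claim.

Conversely, the pointer cycles of a configuration are disjoint and avoid $A$, so there are at most $n/\gamma_n$ of them. Delete one pointer from each and forget orientations. We obtain a forest on the non-dead vertices with at most $\varepsilon n+n/\gamma_n$ components. The forest and the deleted pointers determine the configuration, and there are $e^{o(n)}$ choices for those pointers. So in regime (I), with $y=e^t$,
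$$\hat Z(t)\le e^{o(n)}\varepsilon^{-\varepsilon n}\Psi_\varepsilon(G).$$
Now apply Lemma 4. ∎

Let $f_n(t)=n^{-1}(\log\hat Z)'(t)$. This is the expected number of dead vertices in $X$, divided by $n$.

**Lemma 9.** In each regime, $f_n(t)$ converges to a limit $f_\varepsilon(t)$ that depends on the sequence only through $\sigma$. In regime (II), $|f_\varepsilon(t)-f_\varepsilon(0)|\le CK^2|t|$, with $C$ absolute.

*Proof.* A *pendant tree* is an anchor-free tree cut off by a bridge. Its depth is less than $L$, by property 2. Call a non-anchor a *core* vertex if it lies in no pendant tree. A core vertex $o$ has at least two neighbours $v$ such that a forward walk of $(o,v)$ meets $A$.

*Step 1: conditioning.* For a core vertex $o$, follow all non-backtracking walks from $o$, stopping at $A$ or at depth $\ell$. If $\gamma_n>2\ell$, they form a tree $\mathcal T\subseteq G$.

Condition on the pointers along all edges outside $\mathcal T$. The result is the pointer model on $\mathcal T$, modified only at depth $\ell$. A vertex there becomes an anchor if it points out of $\mathcal T$. Otherwise, it gets weight 0 if it receives a pointer from outside. Under every such boundary condition $\mathcal T$ is tame. In regime (II) this follows from Lemma 6 with parameter $2K$.

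*Step 2: the boundary is forgotten.* By property 2, whether a vertex of depth less than $\ell-L$ is grounded does not depend on the boundary condition. If it is barren, its branch does not reach depth $\ell$. If it is grounded and is not $o$, it has an anchor at most $L$ levels below it. For large $\ell$, the root $o$ is a node.

Call a non-anchor node *inner* if its depth is at most $\ell-2L-3$. Call it a *frontier* node if it is not inner but supplies an input to an inner node. These sets of nodes, and the functions (1)–(2) at inner nodes, do not depend on the boundary condition.

A grounded vertex with an anchor at most $L$ levels below it has $U\le2L+3$, by (2). Also $r_v\le U_i+r_i$ for every grounded child $i$ of $v$. Following a path to an anchor, we see that the values at frontier nodes lie in
$$0\le s\le1.01,\qquad 1/\Delta\le r\le(L+1)(2L+3).$$

Given two boundary conditions, interpolate their frontier values linearly in $(s,\log r)$. Throughout the interpolation, $R_i\le R_*=R_*(L)$ for all grounded children of inner nodes. This follows by the same argument, stopping at an anchor or a frontier node.

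By Lemma 5(ii), each generation of inner nodes contracts the norm $\max(|\dot s|/0.995,\ |\dot r|/r)$ by the factor
$$\max\big(0.99/0.995,\ 1-0.005/R_*\big)<1.$$
Anchors contribute zero derivative. At least $(\ell-2L-3)/(L+1)$ generations separate $o$ from any frontier node. So the two values of $s_o$ differ by a quantity tending to 0 as $\ell\to\infty$, uniformly in $o$ and $n$.

Let $s_o^\ell$ be the value when every vertex at depth $\ell$ is an anchor. We have shown that $s_o^\ell/(1+s_o^\ell)$ approximates $\Pr(o\text{ dead})$ uniformly as $\ell\to\infty$.

*Step 3: averaging.* Suppose $o$ lies in a maximal pendant tree, attached to $v$. Then $v$ is an anchor or a core vertex, and
$$\Pr(o\text{ not dead})=\Pr(v\text{ not dead})\prod_u(1-p_u),$$
where $u$ runs over the path from $v$ to $o$, excluding $v$. So all marginals are uniformly approximated by bounded local functions of $(G,A)$. Property 3 gives convergence of $f_n(t)$.

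In regime (II), sum these approximations over $o\in B_K$. By Lemma 6, the derivative of the sum in $t$ has absolute value at most
$$CKn+\sum_{u\text{ in a pendant tree}}|B_K\cap\mathcal T_u|\,|\partial_tp_u|\le CK^2n.$$
Let $n\to\infty$ and then $\ell\to\infty$. ∎

## 5. Entropy and concentration

**Proof of Theorem 1 for locally tree-like sequences.** Every subtree is the restriction of a spanning tree to a vertex set. Hence
$$\tau(G)\le Z(G,y_0)\le(1+y_0)^n\tau(G).$$
Fix $0<y_0<y$ and use regime (I). By Lyons's theorem, Lemmas 8 and 9, and bounded convergence, every limit point of $n^{-1}\log Z(G,y)$ is within $2\theta(\varepsilon)+y_0$ of
$$\mathbf h(\sigma)+\int_{\log y_0}^{\log y}f_\varepsilon(t)\,dt.\tag{5}$$
This number depends on the sequence only through $\sigma$. Let $\varepsilon,y_0\to0$. ∎

**Proof of Theorem 2(a).** In regime (II), $\mathbb E\,e^{t|B_K\setminus\mathbf T|}=Z(t)/Z(0)$. Lemmas 8 and 9 give
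$$\limsup_{n\to\infty}\frac1n\log\mathbb E\,e^{t|B_K\setminus\mathbf T|}\le2\theta(\varepsilon)+tf_\varepsilon(0)+CK^2t^2.$$
Choose a sequence $\varepsilon\to0$, depending only on $\sigma$ and $K$, along which $f_\varepsilon(0)$ tends to some $x_K$. The right side tends to $tx_K+CK^2t^2$. Apply Markov's inequality with small $t$ of each sign. It shows that
$$|\mathbf T\cap B_K|/n\to\beta_K:=1-\alpha_K-x_K,\tag{6}$$
and that any fixed deviation has exponentially small probability.

Since $B_K$ increases with $K$, the numbers $\beta_K$ increase to a limit $\beta$. Part (a) follows by taking $K$ large in
$$|\mathbf T\cap B_K|\le|\mathbf T|\le|\mathbf T\cap B_K|+n-|B_K|.\qquad∎$$

**Proof of Theorem 3.** Put $y=e^t\le1$ and $\chi=y\lambda/(d-2)\le1/4$. With $d-1$ grounded children, recursion (1) has the fixed point
$$U=\frac1{1-\chi},\qquad r=\frac U{d-2},\qquad p=\frac{d-2}{d-1}.$$
A root with $d$ such children has
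$$s_o=\frac{(d-2)\chi}{d(1-\chi)},\qquad\frac{s_o}{1+s_o}=\frac{(d-2)\chi}{d-2\chi}.\tag{7}$$

Consider the computation of $s_o^\ell$ on the marked $d$-regular tree. Every vertex is a node. Induction in (1) gives $s\le1.01$ and $1/d\le r\le2.01$ at all non-anchors, and the fixed point also lies in this rectangle. So the contraction factor in Step 2 of Lemma 9 can be taken independent of $\varepsilon$.

If no anchor lies within distance $k$ of $o$, it follows that $s_o^\ell$ differs from the value in (7) by an amount exponentially small in $k$, for all $\ell>k$. By (F), for fixed $k$ this event has probability tending to 1 as $\varepsilon\to0$. Hence, in regime (I),
$$f_\varepsilon(t)\to\frac{(d-2)\chi}{d-2\chi}.$$
Since $|B_K|=n-o(n)$, the value at $t=0$ is $1-\beta$. This gives the density. By (5), the entropy is
$$\mathbf h+\int_0^{\lambda/(d-2)}\frac{d-2}{d-2\chi}\,\mathrm d\chi=\mathbf h-\frac{d-2}2\log\Big(1-\frac{2\lambda}{d(d-2)}\Big).$$
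Substituting the value of $\mathbf h$ gives the stated formula. ∎

## 6. Long paths: proof of Theorem 2(b)

Assume $\alpha<1$. Part (a) gives $\limsup D\le\beta+\alpha$. Put $W_K=V(G)\setminus B_K$.

### Two preliminary facts

*First, $N(G)$ grows exponentially.* Since $\alpha<1$, for some $c>0$ there are $cn$ vertices of degree other than 2 at mutual distance at least 3. Their stars extend to a spanning tree. That tree has at least $cn/2$ leaves, so $N(G)\ge2^{cn/2}$.

*Second,* let $E_{K,j,m}$ be the set of $u\in B_K$ that start a path on $m$ vertices of which at most $j$ have degree at least 3. For fixed $K$ and $j$,
$$\lim_{m\to\infty}\limsup_{n\to\infty}|E_{K,j,m}|/n=0.\tag{8}$$
Otherwise, by König's lemma, the limit graph would with positive probability contain a vertex of degree other than 2 followed by an infinite ray of degree-2 vertices. But in $G$, at most $2n/k$ vertices of degree other than 2 are followed by a path of $k$ degree-2 vertices. Letting $k\to\infty$ and using (F), the limit almost surely has no such vertex at any fixed distance from the root.

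### The lower bound

Fix integers $K,j,m,K'$ with $m\ge2$, and fix one geodesic for each ordered pair of vertices. We count pairs $(T,v)$ with $T$ a subtree and $v\in W_{K'}\setminus T$. For each pair, choose a shortest path $\pi=u_0u_1\cdots v$ from $T$ to $v$ among the fixed geodesics. There are three types of pair.

*Type 1: $\pi$ has length at most $m$.* The set $W_{K'}$ lies in at most $n/(2K')$ maximal paths of degree-2 vertices. On each of these, the vertices outside $T$ form at most two intervals. So at most $4m$ of them are within distance $m$ of $T$. There are therefore at most $2mnN(G)/K'$ pairs of this type.

*Type 2: $\pi$ is longer, and at least $j$ of $u_2,\dots,u_m$ have degree at least 3.* Each such vertex has a neighbour outside $T\cup\pi$, because $\pi$ is a shortest path. Adding one such neighbour as a leaf gives at least $j$ different trees. Given one of these trees, the directed edge $u_0u_1$ determines $T$, and $v$ is one of the two leaves beyond that edge. So there are at most $4nN(G)/j$ pairs of this type.

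*Type 3: all other pairs.* Here $u_1\in W_K\cup E_{K,j,m}$. Map $(T,v)$ to $(T',u_1)$, where $T'=T\cup\pi$. The vertex $u_1$ has degree 2 in $T'$, and the pair is determined by which side of $u_1$ is $T$. If both sides occur, then $T'$ is a union of two of the fixed geodesics, and there are at most $n^4$ such trees. So the number of pairs of this type is at most
$$\sum_{T'}|T'\cap W_K|+|E_{K,j,m}|\,N(G)+n^5.$$

Add the three bounds and divide by $nN(G)$. By (6) and the exponential growth of $N(G)$,
$$\alpha_{K'}-(D-\beta_{K'})\le(D-\beta_K)+\frac{2m}{K'}+\frac4j+\frac{|E_{K,j,m}|}n+o(1).$$
Let $n,K',m,j,K$ tend to infinity in this order, using (8). We obtain $\liminf D\ge\beta+\alpha/2$.

### Every value is attained

We may assume $\alpha>0$. Fix $\nu\in[0,1]$. Let $K_n\to\infty$ so slowly that $|W_{K_n}|/n\to\alpha$. Suppress the vertices of $W_{K_n}$, all of which have degree 2. This shortens the long paths and gives a connected graph $H$ of order $(1-\alpha+o(1))n$. For each fixed radius and large $n$, the balls around the remaining vertices keep their isomorphism types.

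At one vertex $w$ of $H$, attach two paths, with $\lfloor\nu\alpha n\rfloor$ and $\lfloor(1-\nu)\alpha n\rfloor+1$ vertices. Let $w'$ be the far end of the second path. Attach $k=\lfloor\sqrt n\rfloor$ leaves to each of $w$ and $w'$. The resulting graphs $G'$ have order $(1+o(1))n$ and, by (F), form an admissible sequence with limit $\sigma$. They are trees if the graphs $G$ are.

Let $N_0$ be the number of subtrees before the leaves are added. Extending twice by shortest paths, as in Lemma 8, shows that $\Omega(N_0/n^2)$ of them contain both $w$ and $w'$. So $\Omega(4^kN_0/n^2)$ subtrees of $G'$ contain both vertices, while at most $2^kN_0+2k$ do not.

Hence, with probability tending to 1, a random subtree $\mathbf T$ of $G'$ contains $w$ and the whole second path. Given this, it contains a uniformly random initial segment of the first path.

Finally, $V(H)$ and $B_K(G')$ differ in $(\alpha_K-\alpha+o(1))n$ vertices. Applying (6) to $G'$ and letting $K\to\infty$ gives $\mathbb E|\mathbf T\cap V(H)|/n\to\beta$. Therefore
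$$D(G')\to\beta+\frac{\nu\alpha}2+(1-\nu)\alpha.$$
As $\nu$ ranges over $[0,1]$, this takes every value in $[\beta+\alpha/2,\ \beta+\alpha]$. ∎
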